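\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A parity rule for achievable Cantorvals]{A parity rule and the measure classes of achievable Cantorvals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong recently proved that the boundary of an achievable Cantorval can have positive Lebesgue measure, that it then has positive measure near each of its points, and that achievable Cantorvals fall into two classes under homeomorphisms preserving null sets. We give a short, self-contained proof of this theorem, with all its quantitative assertions. The main new step is a parity rule, which decides from the ordinary mixed-radix digits of a number whether it is a subsum of a hybrid series. The rule identifies the boundary of the set of subsums with a missing-digit Cantor set. It produces Cantorvals of both classes at once, and shows that the boundary of Dong's example has measure $4\prod_{j\ge1}(1-2^{-j})=1.1551\ldots$, exactly twice the known lower bound.
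\end{abstract}

\maketitle

\section{Introduction}

The \emph{achievement set} of a convergent series $\sum x_n$ with positive terms is the compact set
\[
E=\Bigl\{\sum_{n\in A}x_n: A\subset\{1,2,\dots\}\Bigr\}.
\]
A nonempty compact set $X\subset\R$ is a \emph{Cantorval} if $X=\cl(\intr X)$ and $\partial X$ is a Cantor set, and it is \emph{achievable} if it is an achievement set. Its nondegenerate components are its \emph{interval components}, and the bounded components of its complement are its \emph{gaps}. Cantorvals make up one of the three topological types of achievement sets \cite{GN,NS}, and any two Cantorvals are homeomorphic~\cite{MO}. The subject is surveyed in \cite{BFP,GPW}.

Let $\lambda$ be Lebesgue measure. Nowakowski and Prus-Wi\'sniowski~\cite{NPW} showed that $\lambda(\partial X)=0$ for a large family of achievable Cantorvals, and they date the question whether this always holds to 2016. Dong~\cite{Dong} found a counterexample among the hybrid series of Pratsiovytyi, Vynnyshyn and Vynnyshyn~\cite{PVV}. Dong also classified achievable Cantorvals up to \emph{measure-class homeomorphisms}, that is, homeomorphisms $h\colon X\to Y$ such that a set $A\subset X$ is null exactly when $h(A)$ is null. Our purpose is to give a simpler proof of the Main Theorem of~\cite{Dong}, in the following form.

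\begin{maintheorem}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $E$ is an achievement set and $\lambda(\partial E)>0$, then $\supp(\lambda|_{\partial E})=\partial E$.
\item An explicit achievable Cantorval $E_*$ satisfies
\[
\lambda(\partial E_*)=4\prod_{j=1}^{\infty}(1-2^{-j})=1.15515\ldots.
\]
For each $\varepsilon>0$, some achievable Cantorval with convex hull $[0,1]$ has a boundary of measure greater than $1-\varepsilon$.
\item Under measure-class homeomorphisms there are precisely two classes of achievable Cantorvals: those with null boundary and those with boundary of positive measure. For $X,Y$ in one class, there is an increasing homeomorphism $H\colon\conv X\to\conv Y$, affine on all interval components and gaps, that restricts to a measure-class homeomorphism of $X$ onto $Y$. In the positive class, given $L>1$, one can also require
\begin{equation}\label{eq:main}
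L^{-1}\,\frac{\lambda(A)}{\lambda(\partial X)}\le\frac{\lambda(H(A))}{\lambda(\partial Y)}\le L\,\frac{\lambda(A)}{\lambda(\partial X)}\qquad(A\subset\partial X\text{ Borel}).
\end{equation}
\end{enumerate}
\end{maintheorem}

This is Dong's statement, except that the equality in~(ii) replaces the lower bound $2\prod_j(1-2^{-j})$ for the same set $E_*$. The proof uses only textbook real analysis. All citations are for credit and comparison.

The main change concerns part~(ii). In~\cite{Dong} the boundary measure is bounded from below by an isolated-digit criterion and estimates of remainders. The fact that the example is a Cantorval is quoted from~\cite{PVV}, where it is derived from the Guthrie--Nymann trichotomy, and the example with null boundary is quoted from~\cite{NPW}. One lemma replaces all of these. Write a number in the ordinary positional system with bases $b_1,b_2,\dots$, and look for the first digit that takes its largest value $b_j-1$. The number is a subsum exactly when the earlier digits have an even sum (Lemma~\ref{lem:parity}). It follows that the boundary consists of the numbers with no such digit, and its measure can be read off.

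Lemma~\ref{lem:parity} is proved by following carries, a method with several precedents. Carries were used in \cite{GN,Karv,PVV} to show that $[1-1/b_1,1]$ consists of subsums, which is the first case of the rule. Boundaries of self-similar digit tiles are commonly studied through a finite graph of carries; see \cite{GH,FMMSY}. For a constant base, the sets considered here were decomposed into affine copies of themselves in \cite{BPW,PK,Karv}, and the last two papers compute the dimension of the boundary. The residue argument in Lemma~\ref{lem:cover} is known; see \cite[Section~4]{Nitecki}, where it is attributed to Kenyon, and \cite[Lemma~4.4]{Dong}.

For part~(i) we keep Dong's idea of finding tail sets at the ends of gaps, which goes back to a lemma of Nymann and S\'aenz~\cite{NS}. We locate an entire isolated tail set in a single step (Lemma~\ref{lem:copy}). This makes the approximation of $E$ by unions of intervals, the Second Gap Lemma and the separate study of the endpoints of tail sets unnecessary.

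For part~(iii) we follow~\cite{Dong} in matching two colors of intervals by a back-and-forth argument in distribution coordinates. Matching colored dense sets is classical (see, for example, \cite[Proposition~8]{Martin}), and the uncolored transport theorem is due to Akin~\cite{Akin}; compare \cite[Section~2.2]{Dong}. We ask only that slopes stay in the \emph{open} interval $(L^{-1},L)$. This condition survives small perturbations and is symmetric in the two sets, so no sequence of tolerances and no separate backward step are needed. Regularity of measures takes the place of the Lusin--Souslin theorem, and one construction serves both classes.

Section~\ref{sec:transport} constructs the homeomorphisms. Sections~\ref{sec:support}, \ref{sec:parity} and~\ref{sec:classes} prove parts (i), (ii) and~(iii), in that order.

\section{Transport of measures between Cantorvals}\label{sec:transport}

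\begin{definition}
The \emph{cells} of a Cantorval $X$ are the components of $\conv X\setminus\partial X$. A cell is an open interval that misses $\partial X$, so it lies either in $\intr X$ or in $\R\setminus X$. These two possibilities are its \emph{colors}.
\end{definition}

Thus the cells are the gaps and the interiors of the interval components. There are countably many of them, and their union is dense in $\conv X$ because $\partial X$ is nowhere dense. We order them from left to right.

\begin{lemma}\label{lem:cells}
Let $X$ be a Cantorval, let $\mu$ be an atomless Borel probability measure with support $\partial X$, and put $u(x)=\mu((-\infty,x])$. Then $u$ has a constant value $u(I)\in(0,1)$ on each cell $I$, the map $I\mapsto u(I)$ is strictly increasing, and the values on the cells of either color are dense in $(0,1)$.
\end{lemma}

\begin{proof}
If $I=(p,q)$ is a cell, then $\mu([p,q])=0$. Since $p,q\in\supp\mu$, we get $u(x)<u(I)<u(y)$ whenever $x<p$ and $y>q$. This gives the first two assertions.

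Let $0<s<t<1$. As $u$ is continuous, $V=\{x:s<u(x)<t\}$ is an open subinterval of $\conv X$ on which $u$ is not constant. So $V$ meets $\partial X$. Since $X=\cl(\intr X)$, it contains a point of $\intr X$ and a point outside $X$. These points lie in cells of different colors, both with values in $(s,t)$.
\end{proof}

\begin{theorem}[Transport]\label{thm:transport}
Let $X,Y$ be Cantorvals, let $\mu,\nu$ be atomless Borel probability measures with supports $\partial X,\partial Y$, and let $L>1$. There is an increasing homeomorphism $H\colon\conv X\to\conv Y$, affine on every cell, such that $H(X)=Y$, $H(\partial X)=\partial Y$ and
\begin{equation}\label{eq:transport}
L^{-1}\mu(A)\le\nu(H(A))\le L\mu(A)\qquad(A\subset\conv X\text{ Borel}).
\end{equation}
\end{theorem}

\begin{proof}
Let $u,v$ be the distribution functions of $\mu,\nu$. Consider sets $P\subset[0,1]^2$ that consist of $(0,0)$, $(1,1)$ and some points $(u(I),v(J))$, where $I$ and $J$ are cells of $X$ and $Y$ of the same color. Call $P$ \emph{admissible} if the line through any two of its points has slope in $(L^{-1},L)$. The set $\{(0,0),(1,1)\}$ is admissible.

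Let $P$ be finite and admissible, and let $I$ be a cell of $X$ not used in $P$. Let $g$ be the piecewise affine function whose graph is the polygonal line through $P$. Each difference quotient of $g$ is a weighted mean of its slopes. Hence, for $t=g(u(I))\in(0,1)$, the finitely many lines joining $(u(I),t)$ to the points of $P$ have slopes in $(L^{-1},L)$. The same is then true for all nearby $t$. By Lemma~\ref{lem:cells}, one such $t$ equals $v(J)$ for a cell $J$ with the color of $I$, and $P\cup\{(u(I),v(J))\}$ is admissible.

The slope condition is unchanged when the coordinates are interchanged, so an unused cell of $Y$ can be added in the same way. Enumerate the cells of both sets and add them alternately. The union of the resulting sets is admissible and uses every cell. By Lemma~\ref{lem:cells}, it defines an increasing, color-preserving bijection from the cells of $X$ onto those of $Y$.

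Send each cell onto its partner by the increasing affine map. This is an increasing bijection between dense subsets of the interiors of $\conv X$ and $\conv Y$, so it extends to an increasing homeomorphism $H\colon\conv X\to\conv Y$. By construction $H(\partial X)=\partial Y$ and $H(\intr X)=\intr Y$. If $x<y$ belong to the union of the cells, admissibility gives
\[
L^{-1}\bigl(u(y)-u(x)\bigr)\le v(H(y))-v(H(x))\le L\bigl(u(y)-u(x)\bigr),
\]
and by continuity this holds for all $x<y$ in $\conv X$. So~\eqref{eq:transport} holds for intervals. It passes to relatively open sets by countable additivity, and to Borel sets by outer regularity of the finite measures $\mu$ and $A\mapsto\nu(H(A))$.
\end{proof}

\section{Tail sets and boundary support}\label{sec:support}

Let $E$ be the achievement set of $\sum x_n$, with the terms arranged so that $x_1\ge x_2\ge\cdots$. Denote by $F_n$ the finite set of subsums of $x_1,\dots,x_n$, by $E_n$ the achievement set of $\sum_{k>n}x_k$, and by $r_n$ the sum of this tail. Then
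\[
F_n\subset E=F_n+E_n,\qquad E_n=r_n-E_n\subset[0,r_n].
\]

\begin{lemma}[Isolated tail sets]\label{lem:copy}
Suppose that $\partial E$ is infinite. Every open interval $U$ that meets $\partial E$ contains an open interval $V$ such that $E\cap V$ is a translate of some $E_m$.
\end{lemma}

\begin{proof}
First, $x_m>r_m$ for infinitely many $m$, as Kakeya~\cite{Kakeya} observed. Otherwise there is $n$ such that $[0,r_{k-1}]=\{0,x_k\}+[0,r_k]$ for all $k>n$. Iteration then gives $E_n=[0,r_n]$, and $E=F_n+E_n$ has a finite boundary.

The interval $U$ contains a point $z\notin E$ and a point of $E$. Since $E$ and all $E_m$ are symmetric, we may assume that the latter lies to the right of $z$. Then $p=\min(E\cap[z,\infty))$ belongs to $U$, and $p>z$. Choose $n$ with $r_n<p-z$. Next choose $m>n$ with $x_m>r_m$, so large that $(p,p+x_m)$ lies in $U$ and misses $F_n$. Put $V=(z,p+x_m)$.

Let $y\in E\cap V$, and write $y=f+e$ with $f\in F_n$ and $e\in E_n$. Since $y\ge p$, we have $f\ge p-r_n>z$, and since $f\in E$, this forces $f\ge p$. But $f\le y<p+x_m$, so $f=p$. Hence $e<x_m$, so $e$ involves none of $x_{n+1},\dots,x_m$ and belongs to $E_m$. This proves $E\cap V\subset p+E_m$. The case $y=p$ shows that $p\in F_n$, which together with $r_m<x_m$ gives the reverse inclusion.
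\end{proof}

\begin{theorem}\label{thm:support}
If $\lambda(\partial E)>0$, then $\lambda(\partial E\cap U)>0$ for every open interval $U$ that meets $\partial E$. In other words, $\supp(\lambda|_{\partial E})=\partial E$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:copy}, $E\cap V=p+E_m$ for some open $V\subset U$ and some $p$ and $m$. Hence $\partial E\cap V=p+\partial E_m$. On the other hand, $E$ is a union of at most $2^m$ translates of $E_m$, and their boundaries cover $\partial E$. Therefore
\[
\lambda(\partial E\cap U)\ge\lambda(\partial E_m)\ge2^{-m}\lambda(\partial E)>0.\qedhere
\]
\end{proof}

\section{The parity rule and the exact boundary measure}\label{sec:parity}

\subsection{Blocks and tails}
Fix even integers $b_j\ge4$ for $j\ge1$, and put $Q_0=1$ and $Q_j=b_1\cdots b_j$. In this section $E$ is the achievement set of the series whose $j$-th block of terms is
\[
\frac1{Q_j}\bigl(b_j-1,\ \underbrace{2,\dots,2}_{b_j/2-1}\,\bigr).
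\]
The subsums of this block are the numbers $e/Q_j$ with $e$ in
\[
D_j=\{0,2,\dots,b_j-2\}\cup\{b_j-1,b_j+1,\dots,2b_j-3\}.
\]
If every $b_j$ is a power of $2$, the twos may be replaced by $b_j/2,b_j/4,\dots,2$ without changing $D_j$ or $E$. This gives the hybrid series of~\cite{PVV}. Constant bases give the sets of~\cite{Karv}.

The series converges, because $\max D_j<2(b_j-1)$ and, by telescoping,
\begin{equation}\label{eq:telescope}
\sum_{j>n}\frac{b_j-1}{Q_j}=\frac1{Q_n}.
\end{equation}
The rescaled tail sets $T_n=\{Q_n\sum_{j>n}e_j/Q_j:e_j\in D_j\}$ are therefore compact, and
\begin{equation}\label{eq:tails}
T_0=E,\qquad T_n\subset[0,2),\qquad b_jT_{j-1}=D_j+T_j.
\end{equation}

\begin{lemma}\label{lem:cover}
If $n\ge0$ and $0\le t<1$, then $t\in T_n$ or $1+t\in T_n$.
\end{lemma}

\begin{proof}
The set $D_j$ meets every residue class modulo $b_j$, that is, $Q_{j-1}^{-1}\Z+Q_j^{-1}D_j=Q_j^{-1}\Z$. Applying this for $j=n+1,\dots,m$ shows that $\Z+T_n$ contains $(Q_n/Q_m)\Z$ for every $m>n$. Being closed, $\Z+T_n$ equals $\R$. Now use $T_n\subset[0,2)$.
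\end{proof}

\subsection{Ordinary digits}
Every $y\in[0,2)$ has the usual mixed-radix expansion $y=\sum_{j\ge0}d_j/Q_j$, with \emph{digits}
\[
d_0=\lfloor y\rfloor\in\{0,1\},\qquad d_j=\lfloor Q_jy\rfloor-b_j\lfloor Q_{j-1}y\rfloor\in\{0,\dots,b_j-1\}\quad(j\ge1).
\]
The points with prescribed digits $d_0,\dots,d_n$ form the \emph{cylinder}
\[
\langle d_0,\dots,d_n\rangle=[s,s+1/Q_n),\qquad s=\sum_{j=0}^n d_j/Q_j.
\]
We call a digit $d_j$ \emph{maximal} if $j\ge1$ and $d_j=b_j-1$.

\begin{lemma}[Parity rule]\label{lem:parity}
Suppose that $y\in[0,2)$ has a maximal digit, and let $d_n$ be the first one. Then $y\in E$ if and only if $d_0+\dots+d_{n-1}$ is even.
\end{lemma}

\begin{proof}
Let $t_j$ be the fractional part of $Q_jy$, and let $c_j\in\{0,1\}$ be the parity of $d_0+\dots+d_j$. Then $y=c_0+t_0$, and for $j\ge1$,
\[
b_j(c_{j-1}+t_{j-1})=k_j+t_j,\qquad\text{where }k_j=b_jc_{j-1}+d_j.
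\]
By~\eqref{eq:tails},
\begin{equation}\label{eq:carry}
c_{j-1}+t_{j-1}\in T_{j-1}\iff k_j-c\in D_j\text{ and }c+t_j\in T_j\text{ for some }c\in\{0,1\}.
\end{equation}

Let $1\le j<n$, so that $d_j\le b_j-2$. If $c_{j-1}=0$, then $k_j-c$ lies in $[-1,b_j-2]$, and it belongs to $D_j$ exactly when it is even. If $c_{j-1}=1$, then $k_j-c$ lies in $[b_j-1,2b_j-2]$, and it belongs to $D_j$ exactly when it is odd. As $b_j$ is even, in both cases the condition says that $c=c_j$. So the right side of~\eqref{eq:carry} reduces to $c_j+t_j\in T_j$, and by induction
\[
y\in E\iff c_{n-1}+t_{n-1}\in T_{n-1}.
\]

Now apply~\eqref{eq:carry} with $j=n$. If $c_{n-1}=1$, then $k_n-c\ge2b_n-2>\max D_n$ for both values of $c$, so $y\notin E$. If $c_{n-1}=0$, then the two values of $k_n-c$ are $b_n-1$ and $b_n-2$. Both belong to $D_n$, so $y\in E$ by Lemma~\ref{lem:cover}.
\end{proof}

\subsection{The boundary}

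\begin{theorem}\label{thm:boundary}
The set $E$ is a Cantorval. Its boundary is the set $K$ of all points of $[0,2)$ without a maximal digit, and
\begin{equation}\label{eq:measure}
\lambda(\partial E)=2\prod_{j=1}^{\infty}\Bigl(1-\frac1{b_j}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $y\in K$ have digits $d_j$, and let $n\ge1$. The cylinders
\[
\langle d_0,\dots,d_{n-1},0,b_{n+1}-1\rangle\quad\text{and}\quad\langle d_0,\dots,d_{n-1},1,b_{n+1}-1\rangle
\]
lie within $1/Q_{n-1}$ of $y$. By the parity rule, one of them is contained in $E$ and the other is disjoint from $E$. Letting $n\to\infty$, we obtain $K\subset\partial E\cap\cl(\intr E)$.

Next let $y\in E\setminus K$, with first maximal digit $d_n$. Both $d_0+\dots+d_{n-1}$ and $b_n-2$ are even, so by the parity rule $E$ contains
\[
\langle d_0,\dots,d_{n-1},b_n-2,b_{n+1}-1\rangle\quad\text{and}\quad\langle d_0,\dots,d_{n-1},b_n-1\rangle.
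\]
These are adjacent intervals $[\alpha,\beta)$ and $[\beta,\gamma)$, and $y$ lies in the second. Thus $E\setminus K\subset\intr E$. The two inclusions give $\partial E=K$ and $E=\cl(\intr E)$.

By~\eqref{eq:telescope}, each sequence $(d_j)$ in $\{0,1\}\times\prod_{j\ge1}\{0,\dots,b_j-2\}$ is the digit sequence of $\sum_jd_j/Q_j$. So $K$ is a continuous injective image of this product, and hence a Cantor set. Finally, the points with no maximal digit among $d_1,\dots,d_n$ fill $2\prod_{j=1}^n(b_j-1)$ disjoint cylinders of length $1/Q_n$. These sets decrease to $K$, which proves~\eqref{eq:measure}.
\end{proof}

\begin{corollary}\label{cor:examples}
Part~\textup{(ii)} of the Main Theorem holds, and there is an achievable Cantorval with null boundary.
\end{corollary}

\begin{proof}
The choice $b_j=2^{j+1}$ gives Dong's set $E_*$, and~\eqref{eq:measure} becomes
\[
\lambda(\partial E_*)=2\prod_{j\ge2}(1-2^{-j})=4\prod_{j\ge1}(1-2^{-j}).
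\]
For $b_j=2^{j+M}$ with $M\ge1$, divide the series by its sum, which is less than $2$. The resulting Cantorval has convex hull $[0,1]$ and boundary measure at least $\prod_{j\ge1}(1-2^{-j-M})\ge1-2^{-M}$. The choice $b_j=4$ gives the Guthrie--Nymann Cantorval, for which~\eqref{eq:measure} is zero.
\end{proof}

\section{The classification}\label{sec:classes}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:support} and Corollary~\ref{cor:examples} give (i) and~(ii), and show that both families in~(iii) are nonempty.

No measure-class homeomorphism joins the two families. Indeed, a homeomorphism $h\colon X\to Y$ of Cantorvals is strictly monotone on each open interval in $X$, and so maps it onto an open interval. The same applies to $h^{-1}$. Hence $h(\intr X)=\intr Y$ and $h(\partial X)=\partial Y$.

Now let $X,Y$ belong to the same family, and let $L>1$. If their boundaries have positive measure, let $\mu,\nu$ be the normalized restrictions of $\lambda$ to $\partial X,\partial Y$; by~(i), their supports are $\partial X$ and $\partial Y$. If the boundaries are null, let $\mu,\nu$ be the images of the fair coin-tossing measure under homeomorphisms of $\{0,1\}^{\mathbb N}$ onto $\partial X,\partial Y$. In either case Theorem~\ref{thm:transport} provides a map $H$. It is affine on the closure of every cell, hence on all interval components and gaps.

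The map $H$ preserves null sets in both directions on each cell, where it is affine. It also does so on $\partial X$. This is trivial in the null case. In the positive case~\eqref{eq:transport} gives~\eqref{eq:main}, and every null set lies in a Borel null set. Since $X$ is the union of $\partial X$ and countably many cells, $H|_X$ is a measure-class homeomorphism onto $Y$.
\end{proof}

\end{document}
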